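\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Decomposing highly connected hypergraphs into trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bar\'at and Thomassen (2006) conjectured that high edge-connectivity and the
obvious divisibility condition force a graph to decompose into copies of a
given tree. This was proved by Bensmail, Harutyunyan, Le, Merker and Thomass\'e
(2017). We prove the corresponding statement for hypergraphs of every
uniformity, covering both tight trees and linear trees. As a consequence, we
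determine up to an additive constant the minimum codegree that forces a
decomposition into a given tight tree.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$r$-graph} is a finite family of $r$-element sets, called
\emph{edges}. Given $r$-graphs $H$ and $T$, a \emph{$T$-decomposition} of $H$
is a partition of $H$ into copies of $T$. It can exist only if $|T|$ divides
$|H|$.

Even for graphs, recognizing when such a partition exists is NP-complete for
every connected $T$ with three or more edges~\cite{DT}. General existence
theorems, such as those of Wilson~\cite{Wi} and of Glock, K\"uhn, Lo and
Osthus~\cite{GKLO}, require a dense host $H$. Trees are special.
Yuster~\cite{Yu1} showed that minimum degree $\lfloor n/2\rfloor$ and
divisibility suffice to decompose a large $n$-vertex graph into a fixed tree.
Bar\'at and Thomassen~\cite{BT} predicted that density can be replaced by
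constant edge-connectivity, and their conjecture is now a theorem.

\begin{theorem}[Bensmail--Harutyunyan--Le--Merker--Thomass\'e~\cite{BHLMT}]
\label{thm:BT}
Given a tree $T$, all sufficiently edge-connected graphs whose size is a
multiple of $|T|$ have a $T$-decomposition.
\end{theorem}

This was first established for particular trees. Thomassen~\cite{Th} dealt with
stars. Botler, Mota, Oshiro and Wakabayashi dealt with paths of length
five~\cite{BMOW}, and then with all paths~\cite{BMOW2}. Merker~\cite{Me}
obtained decompositions into homomorphic images of an arbitrary tree. The
required connectivity was later reduced for graphs of large minimum
degree~\cite{BHLT,Ha,KT}. Klimo\v{s}ov\'a and Thomass\'e~\cite{KT} remark that
the proof of Theorem~\ref{thm:BT}, which starts from the case of stars, left
open a more general decomposition result for sparse structures.

For $r\geq3$, the general results on tree decompositions known to us all assume
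a dense host. Yuster~\cite{Yu2} proved that minimum vertex degree
$(1+o(1))\binom{n/2}{r-1}$ and divisibility force a decomposition into a given
linear tree. Lo, Piga and Sanhueza-Matamala~\cite{LPS} studied decompositions
into tight paths under a codegree condition. We ask whether connectivity can
replace density here too.

Fix $1\leq\ell<r$. A nonempty $r$-graph is an \emph{$\ell$-tree} if its edges
have an ordering $f_1,\dots,f_u$ in which, for $i\geq2$, the set
$f_i\cap(f_1\cup\dots\cup f_{i-1})$ has size $\ell$ and lies in one of
$f_1,\dots,f_{i-1}$. The $1$-trees are the \emph{linear trees}, and the
$(r-1)$-trees are the \emph{tight trees}. An \emph{$\ell$-forest} is a nonempty
subfamily of an $\ell$-tree. For example, every $3$-uniform loose cycle is a
$2$-forest.

A \emph{node} of $H$ is an $\ell$-set contained in an edge. We say that $H$ is
\emph{$(\ell,k)$-connected} if, whenever its nodes are divided into two
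nonempty classes, at least $k$ edges contain nodes of both classes. Let
$d_H(Y)$ be the number of edges containing a set $Y$. We say that $H$ is
\emph{$\varepsilon$-spread} if $d_H(S\cup\{x\})\leq\varepsilon\,d_H(S)$ for
every node $S$ and every vertex $x\notin S$.

\begin{problem}\label{prob}
Let $T$ be an $r$-uniform $\ell$-forest. Are there $k$ and $\varepsilon>0$ such
that every $\varepsilon$-spread $(\ell,k)$-connected $r$-graph whose size is a
multiple of $|T|$ has a $T$-decomposition?
\end{problem}

We have not seen the problem in print in this form. Spreadness plays the part
of simplicity in Theorem~\ref{thm:BT}. It follows from high connectivity when
$\ell=r-1$, and also when $\ell=1$ and $H$ is \emph{linear}, meaning that two
edges share at most one vertex. It cannot be dropped in general: for $r\geq3$,
the $r$-sets through a fixed vertex form a highly connected hypergraph
(with $\ell=1$) that has no two disjoint edges.

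We answer Problem~\ref{prob} affirmatively for all $r$, $\ell$ and $T$
(Theorem~\ref{thm:main}). Thus Theorem~\ref{thm:BT} holds for tight trees in
arbitrary $r$-graphs, and for linear trees in linear $r$-graphs. The result is
also informative for dense hosts. It determines the codegree threshold for
every tight tree up to an additive constant, and it removes the error term from
the theorem of Yuster.

Our proof follows the plan of Botler, Mota, Oshiro and
Wakabayashi~\cite{BMOW}. They split vertices to factorize the graph in
prescribed proportions, assemble the factors into trails that may intersect
themselves, and disentangle the trails by exchanging pendant edges. Similar
exchanges are used in~\cite{BHLMT}. For graphs, the factors can be balanced
exactly at both ends of every edge. We have no such tool when an edge of $T$
carries three or more branches. Instead, we set aside spare copies of $T$ that
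can be broken up into pendant edges, in the spirit of the absorbing method. We
place them so that they meet only a small fraction of every cut. For this we
use the strong thin tree theorem, from a recent preprint of OpenAI~\cite{OAI},
as a black box.

Section~\ref{sec:aux} collects notation and tools. In Section~\ref{sec:can} we
construct a canonical decomposition, in which some copies of $T$ have their
last edge detached. In Section~\ref{sec:main} we attach and disentangle these
edges, and derive the consequences for dense hosts. Section~\ref{sec:rem}
contains some final comments.

\section{Notation and auxiliary results}\label{sec:aux}

Throughout, $r$ and $\ell$ are fixed, and $q=\binom r\ell\geq2$ is the number of
nodes in an edge. For an $r$-graph $G$, we write $V(G)$ for the union of its
edges and $N(G)$ for its set of nodes. An edge \emph{crosses} a set $X$ of
$\ell$-sets if it contains a node in $X$ and a node outside $X$. The number of
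edges of $G$ crossing $X$ is denoted by $\partial_G(X)$. Note that
$\partial_G(\{S\})=d_G(S)$, and that every node of an $\varepsilon$-spread
$r$-graph has degree at least $1/\varepsilon$.

For a function $h$ on nodes, we put $h(X)=\sum_{S\in X}h(S)$. An
\emph{embedding} of $U$ in $G$ is an injection $V(U)\to V(G)$ that maps edges
to edges.

\begin{lemma}\label{lem:tree}
Let $U$ be an $\ell$-tree.
\begin{enumerate}[label=\rm(\roman*)]
\item Any edge of $U$ can be taken as the first edge of its ordering.
\item If no edge of $U$ crosses $X$, then $X$ contains all nodes of $U$ or none.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (ii) holds because each edge after the first shares a node with an earlier
edge. We prove (i) by induction on the number $u$ of edges. If the chosen edge
is not $f_u$, reorder $U-f_u$ and put $f_u$ last. If it is $f_u$ and $u\geq2$,
let $f_j$ be an earlier edge containing $f_u\cap V(U-f_u)$. List $f_u$ first,
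followed by an ordering of $U-f_u$ that starts with $f_j$.
\end{proof}

\subsection{Vertex splittings}

Both lemmas below come from splitting the nodes in the incidence graph of nodes
and edges.

\begin{lemma}\label{lem:private}
In any $r$-graph $G$, each node $S$ can be given $\lfloor d_G(S)/q\rfloor$
\emph{private} edges containing $S$, so that no edge is given to two nodes.
\end{lemma}

\begin{proof}
In the incidence graph, split $S$ into $\lfloor d_G(S)/q\rfloor$ vertices of
degree $q$, and discard its remaining incidences. The vertices on the other
side have degree at most $q$. By Hall's theorem, some matching covers all the
new vertices.
\end{proof}

\begin{lemma}\label{lem:assign}
Let $G$ be an $r$-graph and let $N\supseteq N(G)$ be a finite set of
$\ell$-sets. Let $z\colon N\to\mathbb Z$, and put $x(S)=z(S)-d_G(S)/q$. Suppose
that $x(N)=0$ and that $x(X)\geq-\partial_G(X)/q$ for all $X\subseteq N$. Then
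each edge can be assigned to one of its nodes so that every $S\in N$ receives
exactly $z(S)$ edges.
\end{lemma}

\begin{proof}
Let $i(X)$ be the number of edges with all their nodes in $X$. Then
$\sum_{S\in X}d_G(S)\geq q\,i(X)+\partial_G(X)$, and hence $z(X)\geq i(X)$. In
particular $z\geq0$. Also $z(N)=|G|$. Replace each $S$ by $z(S)$ copies, and
join each edge to the copies of its nodes. The inequalities $z(X)\geq i(X)$
give Hall's condition, so there is a perfect matching.
\end{proof}

\subsection{Rounding in matroids}

The next lemma is a form of a theorem of Kir\'aly, Lau and Singh~\cite{KLS}. We
include the short proof, which follows the method of Beck and Fiala~\cite{BF}.

\begin{lemma}\label{lem:matroid}
Let $x$ be a point of the base polytope of a matroid. Let $\mathcal A$ be a
family of subsets of the ground set, with each element in at most $q$ of them.
Then some base $B$ satisfies $\bigl||B\cap A|-x(A)\bigr|\leq2q$ for all
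$A\in\mathcal A$.
\end{lemma}

\begin{proof}
We move a point $y$ inside the polytope, starting at $x$. Let $\Phi$ be the
smallest face containing $y$. Let $J$ be the set of non-integral coordinates of
$y$, and suppose that $J\neq\emptyset$. The coordinates that vary on $\Phi$ are
exactly those in $J$. Adjacent vertices of a base polytope differ in exactly
two coordinates (see~\cite[Chapter~40]{Sch}), so $\dim\Phi\geq|J|/2$.

Fewer than $|J|/2$ sets $A\in\mathcal A$ satisfy $|A\cap J|>2q$. We can
therefore move $y$ to the relative boundary of $\Phi$ while keeping $y(A)$
fixed for all these sets. Repeating this, we reach the indicator vector of a
base. Each sum $y(A)$ stays constant until $|A\cap J|\leq2q$, and after that it
changes by at most $2q$ in total.
\end{proof}

\subsection{Some consequences of high connectivity}

For each edge of an $r$-graph $G$, choose a path through its $q$ nodes. The
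edge-disjoint union of these paths is a multigraph $\Sigma(G)$ on $N(G)$, whose
edges we call \emph{links}. The number of links leaving a set $X$ lies between
$\partial_G(X)$ and $(q-1)\partial_G(X)$. In particular, $\Sigma(G)$ is
$k$-edge-connected if $G$ is $(\ell,k)$-connected. We use two results on
spanning trees.

\begin{theorem}[Nash-Williams~\cite{NW}; Tutte~\cite{Tu}]\label{thm:NW}
Every $2k$-edge-connected multigraph has $k$ edge-disjoint spanning trees.
\end{theorem}

\begin{theorem}[OpenAI~\cite{OAI}]\label{thm:thin}
There is an absolute constant $C\geq1$ with the following property. For
$k\geq1$, every finite loopless $k$-edge-connected multigraph with at least two
vertices has a spanning tree that contains at most a fraction $C/k$ of the
edges of each cut.
\end{theorem}

The letter $C$ always denotes this constant. We first find a highly connected
subfamily with small degrees.

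\begin{lemma}\label{lem:reserve}
Let $\lambda$ be a positive integer and let $\eta>0$. If $H$ is
$(\ell,2q\lambda\lceil q/\eta\rceil)$-connected, then there is an
$(\ell,\lambda)$-connected $R_0\subseteq H$ such that $N(R_0)=N(H)$ and
$d_{R_0}(S)\leq\eta\,d_H(S)+2q^2\lambda$ for every node $S$.
\end{lemma}

\begin{proof}
Put $t=\lceil q/\eta\rceil$. By Theorem~\ref{thm:NW}, the multigraph
$\Sigma(H)$ has $q\lambda t$ edge-disjoint spanning trees. Divide them into
$q\lambda$ groups of $t$ trees. Let $A_S$ be the set of links that come from
edges containing $S$. Then $|A_S|=(q-1)d_H(S)$, and each link lies in $q$ of
these sets.

For each group, let $E$ be the set of its links. Apply Lemma~\ref{lem:matroid}
to the graphic matroid on $E$ and to the average of the $t$ trees. We obtain a
spanning tree inside $E$ with at most $|A_S\cap E|/t+2q$ links in each $A_S$.

Let $R_0$ consist of the edges that contribute a link to one of the $q\lambda$
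resulting trees. Summing over the groups gives the degree bound. The trees have
at least $q\lambda$ links in every cut, and these come from at least $\lambda$
edges.
\end{proof}

The idea of the next lemma, to round along a thin tree, goes back to
Goddyn~\cite{Go}.

\begin{lemma}\label{lem:round}
Let $R$ be $(\ell,\lambda)$-connected and put $N=N(R)$. Let
$b\colon N\to\mathbb R$ be such that $b(N)\in\mathbb Z$. Then there is
$y\colon N\to\mathbb Z$ such that
\[
 |y(X)-b(X)|\leq\frac{qC}{\lambda}\,\partial_R(X)
 \qquad\text{for all }X\subseteq N.
\]
\end{lemma}

\begin{proof}
Take a spanning tree $\tau$ of $\Sigma(R)$ as in Theorem~\ref{thm:thin}, and
root it. Let $D_S$ consist of $S$ and its descendants. Working from the leaves,
define $y$ so that $y(D_S)=\lfloor b(D_S)\rfloor$ for all $S$. Then
$y(N)=b(N)$.

Send $y(D_S)-b(D_S)$ units of flow from each non-root node $S$ to its parent.
The net outflow at $S$ is $y(S)-b(S)$, and each link carries less than one unit
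in absolute value. Hence $|y(X)-b(X)|$ is at most the number of links of $\tau$
leaving $X$. This is at most $(C/\lambda)(q-1)\partial_R(X)$.
\end{proof}

A thin tree of $\Sigma(R)$ controls only two nodes of each edge that it uses.
The following lemma controls all $q$ nodes at once.

\begin{lemma}\label{lem:thin}
If $R$ is $(\ell,K)$-connected, then there is $F\subseteq R$ such that, for all
$X\subseteq N(R)$ and all $S\in N(R)$,
\[
 \partial_F(X)\leq\frac{q^2C}{K}\,\partial_R(X)
 \qquad\text{and}\qquad
 d_F(S)\geq\Bigl\lfloor\frac{d_R(S)}{qK^{q-1}}\Bigr\rfloor .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:private}. From the private edges of each node $S$, form
$\lfloor d_R(S)/(qK^{q-1})\rfloor$ disjoint lists of $K^{q-1}$ edges. Denote the
nodes of a listed edge $e$ by $S_0(e),\dots,S_{q-1}(e)$, where $S_0(e)$ is the
node that owns $e$. We shorten the lists in $q-1$ rounds, each time by a factor
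of $K$.

In round $i$, divide every list into blocks of $K$ edges. Build a multigraph
$\Gamma$ from $\Sigma(R)$ as follows. For each block $B$ add a vertex $v_B$, and
for each $e\in B$ add a link from $v_B$ to $S_i(e)$. A cut of $\Gamma$ either
divides $N(R)$ or has only new vertices on one side. In both cases it has at
least $K$ links. So $\Gamma$ has a spanning tree $\tau$ as in
Theorem~\ref{thm:thin}, with $k=K$. From each block, keep one edge whose new
link belongs to $\tau$, and discard the others.

Let $X\subseteq N(R)$. Extend $X$ to a set of vertices of $\Gamma$ by placing
each $v_B$ on the same side as the owner of $B$. The new link of $e$ leaves
this set exactly when $X$ separates $S_0(e)$ from $S_i(e)$, and in that case
$e$ crosses $X$. The cut therefore has at most $q\,\partial_R(X)$ links. It
follows that $X$ separates $S_0(e)$ from $S_i(e)$ for at most
$(qC/K)\partial_R(X)$ of the edges $e$ kept in round $i$.

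Let $F$ be the set of edges that survive all rounds. It has one edge from each
list, which gives the degree bound. If $e\in F$ crosses $X$, then $X$ separates
$S_0(e)$ from some $S_i(e)$. Summing over $i$ gives the bound on
$\partial_F(X)$.
\end{proof}

\section{Fractional factorizations and canonical decompositions}\label{sec:can}

We first factorize a hypergraph in prescribed proportions, and use the factors
to grow many trees from every node (Subsection~\ref{sub:frac}). We then combine
these trees into a decomposition of the whole hypergraph
(Subsection~\ref{sub:can}).

\subsection{Fractional factorizations}\label{sub:frac}

\begin{definition}
Let $p_1,\dots,p_s\geq0$ have sum at most $1$. A \emph{fractional
factorization} of $G$ with proportions $p_1,\dots,p_s$ is a sequence of disjoint
subfamilies $G_1,\dots,G_s$ of $G$ such that
$|d_{G_i}(S)-p_i\,d_G(S)|\leq2q$ for every $i$ and every node $S$.
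\end{definition}

\begin{lemma}\label{lem:frac}
Every $r$-graph has a fractional factorization with any given proportions.
\end{lemma}

\begin{proof}
By adding one more proportion, we may assume that the sum is $1$. Consider the
matroid on $G\times\{1,\dots,s\}$ whose bases contain exactly one pair $(e,i)$
for each edge $e$. Apply Lemma~\ref{lem:matroid} to the point $x(e,i)=p_i$ and
the sets $A_{S,i}=\{(e,i):S\subseteq e\}$.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $U$ be an $\ell$-tree with at most $s$ edges, let $Z$ be a node of $U$, and
put $\gamma=(16q)^{-s-1}$. Let $G$ be $\gamma/(rs)$-spread. For each node $S$ of
$G$, let $\rho(S)$ be an integer with $0\leq\rho(S)\leq\gamma\,d_G(S)$. Then
there is a family of embeddings of $U$ in $G$, with pairwise edge-disjoint
images, in which exactly $\rho(S)$ embeddings map $Z$ onto $S$, for every $S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tree}, we can order the edges of $U$ as $f_1,f_2,\dots$ with
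$Z\subseteq f_1$. Put $Z_1=Z$ and $Z_i=f_i\cap(f_1\cup\dots\cup f_{i-1})$ for
$i\geq2$. Write $d=d_G$.

Take a fractional factorization $G_1,\dots,G_s$ with proportions
$p_i=(16q)^{i-s-1}$, and apply Lemma~\ref{lem:private} to each $G_i$. Since
$d(S)\geq rs/\gamma$, we have $p_i\,d(S)\geq32q$. Thus
$d_{G_i}(S)\leq2p_i\,d(S)$, and the number of private edges of $S$ in $G_i$ is
at least
\[
 \frac{p_i\,d(S)}{q}-3\geq\frac{p_i\,d(S)}{2q}.
\]

Start with $\rho(S)$ bijections from $Z$ to $S$, for each $S$. In step $i$ we
extend the maps $\varphi$ to $f_i$, one at a time. As the image of $f_i$ we
take an unused private edge of $S=\varphi(Z_i)$ in $G_i$ that meets the current
image of $\varphi$ only in $S$. We check that such an edge exists.

At most $p_i\,d(S)/(8q)$ maps send $Z_i$ onto $S$. For $i=1$, this follows from
the bound on $\rho$. For $i\geq2$, fix $j<i$ with $Z_i\subseteq f_j$. The maps
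in question send $f_j$ to distinct edges of $G_j$ containing $S$, so there are
at most $2p_j\,d(S)\leq p_i\,d(S)/(8q)$ of them.

Furthermore, the current image of $\varphi$ has at most $rs$ vertices. By
spreadness, they exclude at most $\gamma\,d(S)\leq p_i\,d(S)/(16q)$ edges.
Since $1/8+1/16<1/2$, a suitable private edge remains.
\end{proof}

\subsection{Canonical decompositions}\label{sub:can}

Fix an $\ell$-forest $T$ with $m\geq2$ edges, and an $\ell$-tree
$T^*\supseteq T$. By deleting edges at the end of its ordering, we may assume
that the last edge $f$ of $T^*$ belongs to $T$. Put
\[
 u=|T^*|,\qquad U=T^*-f,\qquad Z=f\cap V(U).
\]

A \emph{stem at $S$} is an embedding $\varphi$ of $U$ in $H$ with
$\varphi(Z)=S$. Its \emph{edges} are the $m-1$ images of the edges of $T-f$, and
its \emph{span} is $\varphi(V(U))$. An edge $e\supseteq S$ is \emph{tangled}
with the stem if $e\setminus S$ meets the span. If $e$ is not tangled with it,
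then $\varphi$ extends to an embedding of $T^*$ that maps $f$ to $e$. In that
case $e$ and the edges of the stem form a copy of $T$.

\begin{definition}\label{def:can}
A \emph{canonical decomposition} of $H$ is a partition of $H$ into copies of
$T$, edge sets of stems, and single edges, called \emph{loose}. Each loose edge
is assigned to one of its nodes, and the following holds for every node $S$.
\begin{enumerate}[label=\rm(\roman*)]
\item The number $\nu(S)$ of stems at $S$ equals the number of loose edges
assigned to $S$.
\item Each of these stems is tangled with fewer than $\nu(S)/2$ of these edges,
and each of these edges is tangled with fewer than $\nu(S)/2$ of these stems.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:can}
There are $k$ and $\varepsilon>0$, depending only on $T^*$ and $T$, such that
every $\varepsilon$-spread $(\ell,k)$-connected $r$-graph $H$ with
$m\mid|H|$ has a canonical decomposition.
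\end{lemma}

\begin{proof}
Define
\begin{gather*}
 s=2ru,\qquad \gamma=(16q)^{-s-1},\qquad \eta=\gamma/6,\qquad
 K=\lceil8mq^3C\rceil,\qquad \beta=\frac{\gamma}{2qK^{q-1}},\\
 \lambda=\lceil8qC/\beta\rceil,\qquad
 k=2q\lambda\lceil q/\eta\rceil,\qquad
 \varepsilon=\frac{\gamma\eta}{16q^2r^2u\lambda}.
\end{gather*}
Note that $m\beta\leq1$ and $\lambda\geq\max\{K,\,1/\beta,\,4mq^2C\}$. Let $H$
be as in the statement, and write $N=N(H)$ and $d=d_H$.

\smallskip
\noindent\textbf{Step 1: the reserve.}
Take $R_0$ from Lemma~\ref{lem:reserve}. By Lemma~\ref{lem:frac}, there is
$R_1\subseteq H$ with $|d_{R_1}(S)-\eta\,d(S)|\leq2q$ for all $S$. The family
$R=R_0\cup R_1$ is $(\ell,\lambda)$-connected and has node set $N$. Since
$\eta\,d(S)\geq\eta/\varepsilon\geq4q^2\lambda$, we have
\begin{equation}\label{eq:R}
 \eta\,d(S)/2\leq d_R(S)\leq3\eta\,d(S)=\gamma\,d(S)/2 .
\end{equation}
The lower bound and the choice of $\varepsilon$ give
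\begin{equation}\label{eq:eps}
 1\leq\varepsilon\,d(S)\leq\frac{\gamma\beta\,d_R(S)}{32r^2u}.
\end{equation}
Apply Lemma~\ref{lem:thin} to $R$. Using~\eqref{eq:eps} to remove the floor, we
obtain $F\subseteq R$ with
\begin{equation}\label{eq:F}
 \partial_F(X)\leq\frac{\partial_R(X)}{8mq}
 \qquad\text{and}\qquad
 \gamma\,d_F(S)\geq\beta\,d_R(S)
\end{equation}
for all $X\subseteq N$ and $S\in N$. Put $R'=R\setminus F$, so that
$\partial_{R'}(X)\geq\partial_R(X)/2$.

Each $S\in N$ has degree at least $\beta\,d_R(S)$ in $F$ and in $H\setminus R$.
By~\eqref{eq:eps}, both families are $\gamma/(rs)$-spread, so
Lemma~\ref{lem:grow} applies to them.

\smallskip
\noindent\textbf{Step 2: spare copies.}
By~\eqref{eq:F} and Lemma~\ref{lem:grow}, there are embeddings of $T^*$ in $F$
with edge-disjoint images, of which $\lfloor\beta\,d_R(S)\rfloor$ map $Z$ onto
$S$, for each $S$. We call the image of $T$ under such an embedding a
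\emph{spare copy at $S$}.

\smallskip
\noindent\textbf{Step 3: stems.}
Let $\nu(S)$ be the least multiple of $2r$ that is at least
\[
 \theta(S)=\frac{d_{R'}(S)}{q}+\frac{m\beta\,d_R(S)}{2}.
\]
We have $\beta\,d_R(S)\leq\theta(S)\leq d_R(S)$. By~\eqref{eq:R}, it follows
that
\[
 \nu(S)/(2r)\leq d_R(S)\leq\gamma\,d_{H\setminus R}(S).
\]
Let $W$ be the union of $2r$ copies of $U$ that share $Z$ and are otherwise
vertex-disjoint. By Lemma~\ref{lem:tree}(i), $W$ is an $\ell$-tree, and it has
at most $s$ edges. Apply Lemma~\ref{lem:grow} to $W$ and $H\setminus R$, with
$\rho(S)=\nu(S)/(2r)$. This gives $\nu(S)$ stems at each $S$, all pairwise
edge-disjoint. A vertex outside $S$ lies in the spans of at most $\nu(S)/(2r)$
stems at $S$.

\smallskip
\noindent\textbf{Step 4: the remaining edges.}
Consider the edges of $H$ that are not in $R'$, in a spare copy or in a stem.
Remove copies of $T$ from them for as long as possible, and let $L$ be what
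remains.

\begin{claim}\label{cl:left}
The edges of $L$ can be assigned to their nodes so that each $S$ receives
$g(S)\leq ru\varepsilon\,d(S)$ edges.
\end{claim}

\begin{proof}
Suppose that a nonempty $L'\subseteq L$ satisfies
$d_{L'}(S)>ru\varepsilon\,d(S)$ for all $S\in N(L')$. Then $T^*$ can be embedded
in $L'$ edge by edge, because the vertices already used exclude at most
$ru\varepsilon\,d(S)$ edges at a node $S$. This is impossible, as $L$ contains
no copy of $T$. So, as long as edges remain, some node $S$ lies in at least one
and at most $ru\varepsilon\,d(S)$ of them. Assign these edges to $S$, delete
them, and repeat.
\end{proof}

\smallskip
\noindent\textbf{Step 5: balancing.}
We now decide how many spare copies to break up at each node. Put
\[
 b(S)=\frac1m\Bigl(\nu(S)-g(S)-\frac{d_{R'}(S)}{q}\Bigr).
\]
Each stem has $m-1$ edges, so $|H|\equiv|R'|+g(N)-\nu(N)\pmod m$. As $m$ divides
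$|H|$, the number $b(N)=(\nu(N)-g(N)-|R'|)/m$ is an integer. Let $y$ be the
integer function given by Lemma~\ref{lem:round} for $R$ and $b$. In particular,
$y(N)=b(N)$.

\begin{claim}
For every node $S$, we have $0\leq y(S)\leq\lfloor\beta\,d_R(S)\rfloor$.
\end{claim}

\begin{proof}
We have $b(S)-\beta\,d_R(S)/2=(\nu(S)-\theta(S)-g(S))/m$. By~\eqref{eq:eps} and
Claim~\ref{cl:left}, both $\nu(S)-\theta(S)$ and $g(S)$ lie between $0$ and
$\beta\,d_R(S)/32$. Moreover,
\[
 |y(S)-b(S)|\leq(qC/\lambda)\,d_R(S)\leq\beta\,d_R(S)/8 .
\]
Hence the integer $y(S)$ differs from $\beta\,d_R(S)/2$ by less than
$\beta\,d_R(S)/2$.
\end{proof}

For each $S$, break up $y(S)$ of the spare copies at $S$. Assign each of their
edges to an arbitrary node that it contains, and let $w(S)$ be the number of
such edges received by $S$.

Let $X\subseteq N$, and consider a broken copy that comes from an embedding
$\varphi$ of $T^*$. It contributes at most $m$ in absolute value to
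$w(X)-m\,y(X)$. By Lemma~\ref{lem:tree}(ii), it contributes $0$ unless some
edge of $\varphi(T^*)$ crosses $X$. The images $\varphi(T^*)$ are edge-disjoint
and lie in $F$. Therefore, by~\eqref{eq:F},
\[
 |w(X)-m\,y(X)|\leq m\,\partial_F(X)\leq\frac{\partial_R(X)}{8q}.
\]
Put $z=\nu-g-w$ and $x(S)=z(S)-d_{R'}(S)/q$. Then $x=m(b-y)+(my-w)$, and so
\[
 |x(X)|\leq\Bigl(\frac{mqC}{\lambda}+\frac1{8q}\Bigr)\partial_R(X)
 \leq\frac{\partial_R(X)}{2q}\leq\frac{\partial_{R'}(X)}{q}.
\]
In particular, $x(N)=0$. By Lemma~\ref{lem:assign}, the edges of $R'$ can be
assigned to their nodes so that each $S$ receives $z(S)$ of them.

\smallskip
\noindent\textbf{Step 6: the decomposition.}
Declare the edges of $L$, of $R'$ and of the broken copies to be loose. Every
other edge lies in a stem, in an unbroken spare copy, or in a copy of $T$
removed in Step~4. Each node $S$ has received $g(S)+z(S)+w(S)=\nu(S)$ loose
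edges, which is item (i) of Definition~\ref{def:can}.

The span of a stem has at most $ru$ vertices. By spreadness
and~\eqref{eq:eps}, the number of edges tangled with a stem at $S$ is at most
\[
 ru\varepsilon\,d(S)\leq\beta\,d_R(S)/32<\nu(S)/2 .
\]
By Step~3, an edge containing $S$ is tangled with at most
$(r-\ell)\nu(S)/(2r)<\nu(S)/2$ stems at $S$. This is item (ii).
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Attaching the loose edges of a canonical decomposition to its stems in an
arbitrary way may produce copies of $T$ with some vertices identified. As
in~\cite{BMOW}, we choose the attachment with the fewest faults and improve it
by exchanging pendant edges.

\begin{theorem}\label{thm:main}
Let $1\leq\ell<r$, and let $T$ be an $r$-uniform $\ell$-forest. There are $k$
and $\varepsilon>0$ such that every $\varepsilon$-spread $(\ell,k)$-connected
$r$-graph whose size is a multiple of $|T|$ has a $T$-decomposition.
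\end{theorem}

\begin{proof}
We may assume that $|T|\geq2$. Take $k$, $\varepsilon$ and a canonical
decomposition from Lemma~\ref{lem:can}, and fix a node $S$. Pair the $\nu(S)$
stems at $S$ with the $\nu(S)$ loose edges assigned to $S$, so that the number
of tangled pairs is as small as possible.

Suppose that some pair $(\varphi,e)$ is tangled. Among all pairs
$(\varphi',e')$, fewer than $\nu(S)/2$ have $e'$ tangled with $\varphi$, and
fewer than $\nu(S)/2$ have $e$ tangled with $\varphi'$. Choose a pair with
neither property, and exchange $e$ and $e'$. The new pairs $(\varphi,e')$ and
$(\varphi',e)$ are not tangled, which contradicts minimality.

Thus every pair forms a copy of $T$. These copies, over all nodes $S$, together
with the copies already in the canonical decomposition, partition the
hypergraph.
\end{proof}

\begin{corollary}\label{cor:sparse}
Let $T$ be an $r$-graph, and consider $r$-graphs $H$ whose size is a multiple of
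$|T|$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $T$ is a nonempty subfamily of a tight tree, then there is $k$ such
that every $(r-1,k)$-connected $H$ has a $T$-decomposition.
\item If $T$ is a nonempty subfamily of a linear tree, then there is $k$ such
that every linear $(1,k)$-connected $H$ has a $T$-decomposition.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $d_H(S\cup\{x\})\leq1$ and $d_H(S)\geq k$ for every node $S$ and
every $x\notin S$. So $H$ is $(1/k)$-spread, and Theorem~\ref{thm:main} applies
when $k$ is large.
\end{proof}

For $r=2$, each item gives Theorem~\ref{thm:BT}. We turn to dense hosts.

\begin{corollary}\label{cor:dense}
Let $T$ be an $r$-graph and let $n$ be sufficiently large. Let $H$ be an
$n$-vertex $r$-graph whose size is a multiple of $|T|$. Then $H$ has a
$T$-decomposition in each of the following cases.
\begin{enumerate}[label=\rm(\roman*)]
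\item $T$ is a nonempty subfamily of a tight tree, and every set of $r-1$
vertices lies in at least $\lfloor(n-r+2)/2\rfloor$ edges of $H$.
\item $T$ is a nonempty subfamily of a linear tree, and every vertex lies in
more than $\binom{\lfloor n/2\rfloor-1}{r-1}$ edges of $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Put $\delta=\lfloor(n-r+2)/2\rfloor$, and let $X$ be a nonempty proper
subset of the $(r-1)$-sets. There are an $(r-2)$-set $Y$ and vertices
$a,a'\notin Y$ such that $Y\cup\{a\}\in X$ and $Y\cup\{a'\}\notin X$. Consider
the graph on $V(H)\setminus Y$ formed by the pairs that complete $Y$ to an edge
of $H$. It has minimum degree at least $\delta$.

Divide its vertices $v$ according to whether $Y\cup\{v\}\in X$. The smaller
class has $j$ vertices, where $1\leq j\leq\delta$, so at least
$j(\delta-j+1)\geq\delta$ pairs join the two classes. They give $\delta$ edges
of $H$ crossing $X$. Hence $H$ is $(r-1,\delta)$-connected, and
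Corollary~\ref{cor:sparse} applies.

(ii) Take $\ell=1$, and let $k$ be given by Theorem~\ref{thm:main}. Each pair
of vertices lies in at most $n^{r-2}$ edges, so $H$ is $O(1/n)$-spread. Let $X$
be a set of vertices with $1\leq|X|\leq n/2$. Every vertex of $X$ lies in more
than $\binom{\lfloor n/2\rfloor-1}{r-1}-\binom{|X|-1}{r-1}\geq0$ edges crossing
$X$. If $|X|\geq rk$, this gives $\partial_H(X)\geq|X|/r\geq k$. Otherwise a
single vertex of $X$ already lies in $k$ crossing edges, because $n$ is large.
So $H$ is $(1,k)$-connected.
\end{proof}

Both bounds are sharp up to an additive constant when $T$ is a tree with
$m\geq2$ edges. To see this, divide the vertices into sets $V_1$ and $V_2$ of
sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$.

For (i), take all $r$-sets that meet $V_1$ in an even number of vertices, and
classify them by this number. Two edges sharing $r-1$ vertices are in the same
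class, so every tight tree lies within a class. Delete a matching of fewer than
$m$ edges from each of the classes $0$ and $2$, so that $m$ divides the total
size but not the size of class $0$. There is then no $T$-decomposition, and
every $(r-1)$-set lies in at least $\lfloor n/2\rfloor-r$ edges.

For (ii), take the complete $r$-graphs on $V_1$ and on $V_2$, and delete
matchings in the same way. Every vertex then lies in at least
$\binom{\lfloor n/2\rfloor-1}{r-1}-1$ edges.

\section{Concluding remarks}\label{sec:rem}

Theorem~\ref{thm:thin} enters only through Lemmas~\ref{lem:round}
and~\ref{lem:thin}. For fixed $T$, the values of $k$ and $1/\varepsilon$ in
Lemma~\ref{lem:can} are $O(C^q)$. Asadpour, Goemans, M\k{a}dry, Oveis Gharan and
Saberi~\cite{AGMOS} showed that $C$ can be replaced by $O(\log n)$ for
multigraphs whose order is polynomial in $n$. With their result, our proof
gives Theorem~\ref{thm:main} for $n$-vertex hosts with $k$ and $1/\varepsilon$
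of order $\log^q n$. This is enough for Corollary~\ref{cor:dense}, which
therefore does not depend on~\cite{OAI}.

For graphs, the argument gives a proof of Theorem~\ref{thm:BT} that uses
neither star decompositions nor a reduction to bipartite graphs. Our bound on
the connectivity is, however, exponential in the size of the tree.
Hasanvand~\cite{Ha} obtained a linear bound for graphs of large minimum degree,
and we do not know whether this is possible for $r\geq3$.

Finally, since highly connected graphs of large girth exist, the conclusion of
Theorem~\ref{thm:BT} fails for every graph $T$ with a cycle~\cite{BT}. It would
be interesting to decide whether, for $r\geq3$, the subfamilies of tight trees
are the only $r$-graphs that satisfy the conclusion of
Corollary~\ref{cor:sparse}(i).

\end{document}
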